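\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}\def\KK{\mathbb K}\def\OO{\mathbb O}
\def\F{\mathcal F}\def\G{\mathcal G}\def\R{\mathcal R}
\def\g{\mathfrak g}\def\LL{\mathfrak L}\def\NN{\mathfrak N}\def\mm{\mathfrak m}
\def\res{\operatorname{res}}\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}\def\Der{\operatorname{Der}}
\def\la{\langle}\def\ra{\rangle}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\noindent{\LARGE\bf On recursion operators for arbitrary\\[2mm] algebraic curves}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} We prove that the coordinate ring of every irreducible affine curve is the full algebra of quasilocal recursion operators of some integrable evolution system. The genus, the singularities and the number of points at infinity are arbitrary. The rational recursion operators of the same system form the function field of the curve. The proof identifies quasilocal recursion operators with multiplicators of a Lax structure. It also shows that the nonsingular Krichever-Novikov and Landau-Lifshitz equations have no recursion operators except rational functions of the two known ones, and that the quasilocal ones are precisely the polynomials.

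\medskip
\noindent MSC numbers: 37K10, 37K20, 17B80, 14H70

\section*{Introduction}

Consider a system of evolution equations
\begin{equation}\label{sys}
u_t=F(u,u_x,u_{xx},\dots),\qquad u=(u^1,\dots,u^m).
\end{equation}
Let $\F$ be the field of rational functions of $u,u_x,\dots$ over $\C$. Let $\F(D_x)$ be the skew field of fractions of the ring $\F[D_x]$ of differential operators. A {\it recursion operator} for (\ref{sys}) is an $m\times m$ matrix $\R$ over $\F(D_x)$ such that
\begin{equation}\label{rec}
\R_t=[F_*,\R],
\end{equation}
where $F_*$ is the Fr\'echet derivative of $F$ (see \cite{olver}). Such operators form an algebra, which we denote by $\bf K$.

The recursion operators used in practice to produce local symmetries are usually of the form
\begin{equation}\label{ql}
\R=\mathcal P+\sum_{i=1}^n G_i\,D_x^{-1}\,g_i^t,\qquad G_i,g_i\in\F^m,
\end{equation}
with a differential operator $\mathcal P$. They are called {\it quasilocal}, or weakly nonlocal \cite{sok84,malnov}. We call the least possible $n$ the {\it length} of $\R$, and write $\bf A$ for the set of quasilocal recursion operators. In \cite{DS} the $G_i$ are required to be symmetries and the $g_i$ cosymmetries. We do not assume this, but all operators that we find have this property. Our results therefore hold for either definition.

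For the Korteweg-de Vries equation the familiar operator $D_x^2+4u+2u_xD_x^{-1}$ generates a polynomial ring. Demskoi and Sokolov \cite{DS} discovered that the Krichever-Novikov and the Landau-Lifshitz equations behave differently. Each has two quasilocal recursion operators $\R_1,\R_2$ that satisfy the equation of an elliptic curve. The operator $\R_1$ was known from \cite{sok84} and \cite{BFP}, respectively. Demskoi and Sokolov proposed $\bf A$ as an intrinsic way to attach a curve to an integrable equation. They also stated that $\R_1,\R_2$ generate $\bf A$, but their paper establishes only the inclusion $\C[\R_1,\R_2]\subset\bf A$. Later Carpentier \cite{carp} proved that the associated Hamiltonian operators of the Krichever-Novikov equation are compatible. Mikhailov and Wang \cite{MW} found a similar elliptic pair for Adler's lattice equation.

Two questions arise. Which curves can occur, and how can one prove that no recursion operator has been missed? Our main result (Theorem 2) is that {\it every irreducible affine curve occurs}: for its coordinate ring $A$ and function field $K$ there is an integrable system (\ref{sys}) with
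$$
{\bf A}\cong A,\qquad {\bf K}\cong K .
$$
The same method determines $\bf A$ and $\bf K$ for the two elliptic models (Theorem 3).

We use several earlier ideas. Recursion operators were derived from multiplicators of a Lax algebra in \cite{GKS,DS}. If the Lax algebra is complementary to the power series, the multiplicators define a curve of geometric genus at most one \cite{ost,abedin}, so a more flexible construction is needed. Zero-curvature equations on curves of any genus go back to Krichever and Novikov \cite{KN}; see also \cite{krich,takasaki}. Our flows are a coordinate form of the Drinfeld-Sokolov flows \cite{DrS} on the double quotients of loop groups studied by Ben-Zvi and Frenkel \cite{BZF}. The roles of $A$ and $K$ resemble those of the spectral algebra and the spectral field in \cite{CHIY}, and our formula for the length has an analogue in the constrained KP hierarchy \cite{HvdL}. What is new here is the complete determination of $\bf A$ and $\bf K$ and the realization of all curves.

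In Section 1 we define the flows and prove that their Lax operators are irreducible at every point of the curve. In Section 2 we deduce a one-to-one correspondence between quasilocal recursion operators and multiplicators. Section 3 contains the construction for an arbitrary curve. The elliptic models are treated in Section 4.

\section{Lax structures and commuting flows.}

Let $A$ be a finitely generated commutative $\C$-algebra of Krull dimension one without zero divisors, and let $K$ be its field of fractions. Choose local parameters $z_1,\dots,z_s$ at the points at infinity, that is, at the places of $K$ not centered on $A$. Put
$$
\KK=\bigoplus_{i=1}^s\C((z_i)),\qquad \OO=\bigoplus_{i=1}^s\C[[z_i]],\qquad z=(z_1,\dots,z_s).
$$
Then $K\subset\KK$. We write $\res$ for the sum of the coefficients of $z_i^{-1}$. For $f\in A$ let $\deg f=\dim(\OO+f\OO)/\OO$ be the number of poles of $f$.

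We need the following standard consequences of the Riemann-Roch and duality theorems \cite[Ch.~II, IV]{serre}. The field $K$ is dense in $\KK$. The spaces $A\cap z^{-N}\OO$ and $\KK/(A+z^{-N}\OO)$ are finite-dimensional for all $N\in\mathbb Z$, and the latter vanishes for large $N$. The annihilator
$$
\omega=\{\eta\in\KK:\ \res(\eta A)=0\}
$$
is a finitely generated $A$-module, and $K\omega=K\eta_0$ for an invertible $\eta_0\in\KK$. The annihilator of $\omega$ is $A$.

Let $\g=sl_2(\C)$ and $\la X,Y\ra={\rm tr}\,XY$. We identify
$$
X=\begin{pmatrix}b/2&a\\-c&-b/2\end{pmatrix}\quad\mbox{with}\quad X(w)=a+bw+cw^2 .
$$
Conjugation of $X$ is then a M\"obius change of variable in the vector field $X(w)\partial_w$. The derivatives $X'$, $X''$ are taken with respect to $w$.

\medskip
{\bf Definition.} A {\it Lax algebra} over $A$ is a Lie subalgebra $\G\subset\g\otimes\KK$ with the following properties. It is a projective $A$-module of rank three, it spans $\g\otimes\KK$ over $\KK$, and $\la\,,\ra$ identifies $\G$ with ${\rm Hom}_A(\G,A)$.

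\medskip
The simplest example is $\g\otimes A$. Since $\la\G,\G\ra=A$, the {\it multiplicators} of $\G$, i.e.\ the series $f$ with $f\G\subset\G$, are exactly the elements of $A$. For every maximal ideal $\mm\subset A$ the algebra $\G/\mm\G$ has a nondegenerate Killing form, so it is isomorphic to $sl_2$. The annihilator of $\G$ with respect to $\res\la\,,\ra$ is
$$
\G^\perp={\rm Hom}_A(\G,\omega)\cong\omega\otimes_A\G .
$$

We use two types of dressing data $(\gamma,\Lambda)$, where $\gamma$ is a series with values in $PGL_2$.

\smallskip
{\it Type I.} Fix an integer $d\ge0$, a series $\bar v\in\OO$ and a finite set $\mathcal I$ of monomials $z_i^n$, $n\ge0$. Let $\Sigma\subset\OO$ consist of the series that contain no monomials from $\mathcal I$. Let $v$ and $y$ be generic elements of $\bar v+\Sigma$ and $z^{-d}\OO$. This means that the coefficients of $v$ at $\mathcal I$ are those of $\bar v$, and all other coefficients of $v$ and $y$ are independent variables. Put
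$$
\gamma=\begin{pmatrix}1&v\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad \Lambda(w)=w .
$$

{\it Type II.} Here $s=1$, and $\alpha,\beta$ are power series whose coefficients are independent variables. Put $\gamma:w\mapsto\alpha w+\beta$ and $\Lambda(w)=w^2-z$.

\smallskip
Let $\F$ be the field of rational functions of the variables just introduced; condition (C2) below will identify it with the field from the Introduction. We write $\KK_\F,\OO_\F,\Sigma_\F$ for series with coefficients in $\F$, and put
$$
\LL=\g\otimes\KK_\F,\qquad\LL_+=\g\otimes\OO_\F,\qquad\G_\F=\F\otimes\G,\qquad M=\F\otimes\G^\perp .
$$
An $\F$-linear functional on $\LL$ that vanishes on some $z^N\LL_+$ equals $\res\la\varphi,\cdot\,\ra$ for a unique $\varphi\in\LL$. The annihilator of $\G_\F$ is $M$.

For a derivation $D\in\Der\F$ over $\C$ let $\xi(D)=(D\gamma)\gamma^{-1}$, and let $S=\gamma\Lambda\gamma^{-1}$. For the two types, respectively,
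\begin{equation}\label{xi}
\begin{array}{ll}
\xi(D)(w)=Dv-(w-v)^2Dy,&\quad S(w)=(w-v)-y(w-v)^2;\\[2mm]
\xi(D)(w)=D\beta+(w-\beta)\,D\alpha/\alpha,&\quad S(w)=(w-\beta)^2/\alpha-z\alpha .
\end{array}
\end{equation}
We have $DS=[\xi(D),S]$ and $\LL=\KK_\F S\oplus\NN$, where $\NN=\{Z:\la Z,S\ra=0\}$.

\medskip
{\bf Lemma 1.} {\it {\rm(a)} For any finite set of variables there is $N$ such that every $Z\in z^N\LL_+$ equals $\xi(D)+aS$, where $a\in\OO_\F$ and $D$ annihilates these variables.

{\rm(b)} Neither $\G_\F$ nor $M$ contains a nonzero element of $\KK_\F S$.}

\smallskip
{\bf Proof.} (a) For type I take $a=Z'(v)$, $Dv=Z(v)$, $Dy=-Z''/2-ay$. For type II take $a=\alpha Z''/2$, $D\alpha=\alpha Z'(\beta)$, $D\beta=Z(\beta)+z\alpha a$.

(b) An element $\chi S$ of $\G_\F$ or $M$ depends on finitely many variables. For $Z$ and $D$ as in (a) we get $0=D(\chi S)=(D\chi)S+\chi[Z,S]$. The last term lies in $\NN$. Hence $\chi[Z,S]=0$ for all $Z\in z^N\LL_+$, and $\chi=0$. \qed

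Our first assumption is the decomposition
$$
\LL=\xi(\Der\F)\oplus\G_\F\oplus\OO_\F S. \eqno{\rm(C1)}
$$
For each $\tau\in\KK$ it gives unique $D_\tau$, $L_\tau$, $\theta_\tau$ such that
\begin{equation}\label{flow}
\xi(D_\tau)=L_\tau-\theta_\tau S,\qquad L_\tau\in\G_\F,\qquad\theta_\tau\in\tau+\OO_\F .
\end{equation}
The derivation $D_\tau$ is linear in $\tau$. By Lemma 1(b) it vanishes only for $\tau\in\OO$. Put $\nabla_\tau=D_\tau-\ad L_\tau$. Then $\nabla_\tau S=0$, and for $Z\in\LL$
\begin{equation}\label{gauge}
\nabla_\tau(\Ad_\gamma Z)=\Ad_\gamma\big(D_\tau Z-\theta_\tau[\Lambda,Z]\big).
\end{equation}
The identity $D_1\xi(D_2)-D_2\xi(D_1)-[\xi(D_1),\xi(D_2)]=\xi([D_1,D_2])$ with $D_1=D_\tau$ becomes
\begin{equation}\label{MC}
\nabla_\tau\,\xi(D)=\xi([D_\tau,D])+DL_\tau-(D\theta_\tau)S .
\end{equation}
Taking $D=D_\sigma$ and separating the three summands of (C1), we find
\begin{equation}\label{comm}
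[D_\tau,D_\sigma]=0,\qquad D_\tau L_\sigma-D_\sigma L_\tau=[L_\tau,L_\sigma],\qquad D_\tau\theta_\sigma=D_\sigma\theta_\tau .
\end{equation}

Fix $k\ge1$ and write $D_x,L,\theta,\nabla$ for the objects with $\tau=z^{-k}$. Our second assumption is:

\smallskip\noindent
(C2) {\it there are $u^1,\dots,u^m\in\F$ such that the elements $D_x^nu^l$, $n\ge0$, are algebraically independent and generate $\F$.}

\smallskip
Under (C2) each $D_\tau$ is an evolution system $u_{t_\tau}=G_\tau$. By (\ref{comm}) these systems commute and have zero-curvature representations in $\G$. Write $\theta=z^{-k}+\sum_\nu\rho_\nu\,\nu$, where $\nu$ runs over the monomials $z_i^n$, $n\ge0$. The $\rho_\nu$ are common conserved densities of the flows.

The next lemma is the key point. It holds at {\it every} point of the curve, including the singular ones.

\medskip
{\bf Lemma 2.} {\it Let $\mm\subset A$ be a maximal ideal. Then $\F\otimes\G/\mm\G$ has no proper nonzero $\nabla$-stable subspace, and each of its endomorphisms commuting with $\nabla$ is scalar.}

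\smallskip
{\bf Proof.} Let $\mathcal W$ be a finite-dimensional representation of $\G/\mm\G$. Suppose that $0\ne\psi\in\F\otimes\mathcal W$ and $(D_x-L)\psi=\kappa\psi$ with $\kappa\in\F$. We claim that the line $\F\psi$ is $\G$-stable.

Decompose $Z\in\LL$ as $Z=\xi(D)-Y+aS$ according to (C1), and put
$$
\Psi(Z)=(D-Y)\psi\mod\F\psi .
$$
The map $\Psi$ is $\F$-linear. By Lemma 1(a) it vanishes on some $z^N\LL_+$. By (\ref{MC}) the components of $\nabla Z$ are $\tilde D=[D_x,D]$ and $\tilde Y=\nabla Y-DL$. Thus $\tilde D-\tilde Y=[D_x-L,\,D-Y]$, and
$$
(\tilde D-\tilde Y)\psi=(D_x-L-\kappa)(D-Y)\psi-(D\kappa)\psi .
$$
Therefore $\ker\Psi$ is $\nabla$-stable.

Let $\mathfrak B=\{Z\in z^{N'}\LL_+:\la Z,\Lambda\ra=0\}$, with $N'$ so large that $\Ad_\gamma\mathfrak B\subset\ker\Psi$. Put $C=z^{-k}\ad\Lambda$. Each $C^n\mathfrak B$ is a $D_x$-stable $\OO_\F$-module, and $z^k\theta$ is a unit of $\OO_\F$. So (\ref{gauge}) shows by induction that $\Ad_\gamma C^n\mathfrak B\subset\ker\Psi$ for all $n$. On the orthogonal complement of $\Lambda$ the operator $C^2$ is multiplication by $z^{-2k}$ (type I) or by $4z^{1-2k}$ (type II). Hence $\NN\subset\ker\Psi$.

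Every coordinate of $\Psi$ is thus of the form $\res\la\chi S,\cdot\,\ra$ with $\chi\in\KK_\F$. For $0\ne f\in\mm$ the map $\Psi$ vanishes on $f\G_\F$, so $f\chi S\in M$. Lemma 1(b) gives $\chi=0$. Hence $\Psi=0$, which proves the claim.

For $\mathcal W=\G/\mm\G\cong sl_2$ the claim excludes stable lines. By orthogonality it excludes stable planes. For $\mathcal W={\rm End}(\G/\mm\G)$ it shows that an endomorphism commuting with $\nabla$ spans a one-dimensional, hence trivial, representation of $sl_2$. It is then scalar by Schur's lemma. \qed

Let $\mathcal K$ be the field of fractions of $\F\otimes K$, with $D_x$ acting trivially on $K$. Let $\widehat M=\mathcal K\otimes_{\F\otimes A}M\cong\mathcal K\otimes_A\G$. This is a three-dimensional space containing $M$.

\medskip
{\bf Corollary.} {\it The space $\widehat M$ has no proper nonzero $\nabla$-stable subspace. Its endomorphisms commuting with $\nabla$ are the multiplications by elements of $K$.}

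\smallskip
Indeed, a stable subspace or an endomorphism can be evaluated at all but finitely many $\mm$, and Lemma 2 applies. A scalar commuting with $\nabla$ is a constant of $\mathcal K$. Since the constants of $\F$ are $\C$ by (C2), those of $\mathcal K$ are $K$.

\section{Recursion operators and multiplicators.}

{\bf Theorem 1.} {\it Suppose that {\rm(C1)} and {\rm(C2)} hold. There is an embedding $f\mapsto\R_f$ of the field $K$ into the $m\times m$ matrices over $\F(D_x)$ with the following properties.

{\rm(a)} Each $\R_f$ is a recursion operator for all the flows. Any matrix over $\F(D_x)$ that commutes with all $\R_f$ is one of them.

{\rm(b)} The operator $\R_f$ is quasilocal if and only if $f\in A$.

{\rm(c)} For $f\in A$ the length of $\R_f$ equals $\deg f$, and
\begin{equation}\label{Rf}
\R_f=\mathcal P_f-\sum_\nu G_{f\nu}\,D_x^{-1}\Big(\frac{\delta\rho_\nu}{\delta u}\Big)^t
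\end{equation}
with a differential operator $\mathcal P_f$. The cosymmetries $\delta\rho_\nu/\delta u$ are linearly independent over $\C$.}

\smallskip
{\bf Proof.} {\it Step 1. Operators as endomorphisms.} Let $\Omega$ be the space of differentials of $\F$ over $\C$. The derivations $D_\tau$ act on it by Lie derivatives. By (C2), $\Omega$ is a free $\F[D_x]$-module with basis $du^1,\dots,du^m$. Put
$$
V=\F(D_x)\otimes_{\F[D_x]}\Omega .
$$
A matrix $\R$ over $\F(D_x)$ is the same as an $\F(D_x)$-linear map $T:V\to V$, by the rule $T(du)=\R\,du$. Since $D_t\,du=F_*\,du$, equation (\ref{rec}) says that $T$ commutes with $D_t$.

If $\R$ has the form (\ref{ql}), then $(\Omega+T\Omega)/\Omega$ lies in the $\F$-span of the $n$ classes $D_x^{-1}(g_i^t\,du)$, which are annihilated by $D_x$. Consequently
\begin{equation}\label{tail}
\begin{array}{c}
\dim_\F(\Omega+T\Omega)/\Omega\le n,\ \mbox{ and all composition factors}\\
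\mbox{of this $\F[D_x]$-module are one-dimensional over $\F$.}
\end{array}
\end{equation}

{\it Step 2. Construction of $\R_f$.} Regard $\xi=(d\gamma)\gamma^{-1}$ as a series with coefficients in $\g\otimes\Omega$. Then (\ref{MC}) reads $\nabla_\tau\xi=dL_\tau-S\,d\theta_\tau$. By (\ref{comm}) the series
$$
\tilde\xi=\xi+S\,D_x^{-1}d\theta ,
$$
with coefficients in $\g\otimes V$, satisfies $\nabla_\tau\tilde\xi=dL_\tau$. Define
$$
\iota:M\to V,\qquad\iota(\varphi)=\res\la\varphi,\tilde\xi\ra .
$$
The space $M$ is $\nabla_\tau$-stable, and $\res\la\varphi,dL_\tau\ra=0$ for $\varphi\in M$. Hence $D_\tau\iota(\varphi)=\iota(\nabla_\tau\varphi)$. In particular, $\iota$ is a map of $\F[D_x]$-modules, where $D_x$ acts on $M$ as $\nabla$.

Let $M_0=\{\varphi\in M:\la\varphi,S\ra\in\OO_\F\}$. For $\varphi\in M_0$ we have $\iota(\varphi)=\res\la\varphi,\xi\ra\in\Omega$. We claim that $\iota:M_0\to\Omega$ is bijective. Given $\varpi\in\Omega$, consider the functional $\xi(D)+Y+aS\mapsto\varpi(D)$ on $\LL$. By Lemma 1(a) it vanishes on some $z^N\LL_+$, so it is represented by a unique $\varphi\in\LL$. This $\varphi$ annihilates $\G_\F$ and $\OO_\F S$. Thus $\varphi\in M_0$, and it is the only element of $M_0$ with $\iota(\varphi)=\varpi$.

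The map $\varphi\mapsto\la\varphi,S\ra$ gives an embedding
\begin{equation}\label{quot}
M/M_0\hookrightarrow\KK_\F/\OO_\F ,
\end{equation}
and it takes $\nabla$ to the coefficientwise action of $D_x$. The target is a direct sum of copies of the simple module $\F$. The kernel of $\iota$ embeds into it. If this kernel were nonzero, it would contain $\varphi\ne0$ with $\nabla\varphi=0$, contrary to the Corollary. So $\iota$ is injective, and we identify
$$
\Omega=M_0\subset M\subset V .
$$
It follows that $V=\F(D_x)\otimes_{\F[D_x]}M$. Multiplication by $0\ne f\in A$ is an injective endomorphism of $M$ commuting with all $\nabla_\tau$. It extends to an automorphism of $V$ commuting with all $D_\tau$. Taking ratios, we obtain an action of $K$ on $V$, and this defines $\R_f$. The module $M_K=\F\otimes K\G^\perp$ is thereby embedded in $V$.

\smallskip
{\it Step 3. Proof of} (a). Let $T$ commute with $K$, and put $M'=\{\varphi\in M_K:T\varphi\in M_K\}$. This is a $\nabla$-stable module over $\F\otimes K$. Every element of $V$ is mapped into $\Omega$ by some nonzero scalar differential operator. Hence $M'$ contains elements $P_l\,du^l$ with $0\ne P_l\in\F[D_x]$, $l=1,\dots,m$. By the Corollary, $M'$ spans $\widehat M$, and $T$ acts on $M'$ as multiplication by some $f\in K$. The elements $P_l\,du^l$ form a basis of $V$, so $T=f$ on $V$.

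\smallskip
{\it Step 4. Necessity in} (b). Let $\R_f$ be quasilocal. Consider the chain
$$
M\subset M+f\Omega\subset M+fM .
$$
Its first quotient is an image of $(\Omega+f\Omega)/\Omega$. Its second quotient is an image of $M/\Omega$. By (\ref{tail}) and (\ref{quot}), all composition factors of $(M+fM)/M$ are one-dimensional. On the other hand,
$$
(M+fM)/M\cong\F\otimes\G\otimes_A\big((\omega+f\omega)/\omega\big).
$$
The last factor is an $A$-module of finite length. So $(M+fM)/M$ has a filtration with quotients of the form $\F\otimes\G/\mm\G$. By Lemma 2 these are simple and three-dimensional. Therefore $f\omega\subset\omega$. Then $\res(f\omega)=0$, and $f\in A$.

\smallskip
{\it Step 5. Sufficiency in} (b), {\it and} (c). Let $\varphi^l\in M_0$ correspond to $du^l$. By (\ref{flow}),
$$
G_\tau^l=\res\la\varphi^l,\xi(D_\tau)\ra=-\res\big(\tau\la\varphi^l,S\ra\big).
$$
For $f\in A$ this gives
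$$
\iota(f\varphi^l)=\res\la f\varphi^l,\xi\ra-\sum_\nu G^l_{f\nu}\,D_x^{-1}d\rho_\nu .
$$
The first term lies in $\Omega$, and $d\rho_\nu\equiv(\delta\rho_\nu/\delta u)^t\,du$ modulo $D_x\Omega$. This proves (\ref{Rf}). The sum contains $\deg f$ terms, namely those with $f\nu\notin\OO$.

To bound the length from below, we show that $\la M_0,S\ra$ is dense in $\OO_\F$. Suppose that $a\in\KK_\F$ annihilates $\la M_0,S\ra$, and write $aS=\xi(D)+Y+\tilde aS$ as in (C1). Pairing with $M_0=\Omega$ gives $D=0$. Then Lemma 1(b) gives $a=\tilde a\in\OO_\F$, which proves the density. Hence (\ref{quot}) maps $(\Omega+f\Omega)/\Omega$ onto $(\OO_\F+f\OO_\F)/\OO_\F$. By (\ref{tail}) the length is at least $\deg f$.

Finally, a linear relation among the $\delta\rho_\nu/\delta u$ would shorten (\ref{Rf}) for any $f$ with poles of high enough order at all points at infinity. \qed

To describe $\bf K$ it remains to choose a flow for which the commutation hypothesis in (a) is automatic. The argument is a variant of Schur's argument for formal symmetries (cf.\ \cite{MSS}).

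\medskip
{\bf Lemma 3.} {\it Suppose that the data are of type {\rm I} and that {\rm(C1), (C2)} hold with $m=2ks$. Let
$$
D_t=D_\tau,\qquad\tau=(c_1z_1^{-k-1},\dots,c_sz_s^{-k-1}),
$$
where the $c_i$ are distinct positive numbers. Then every recursion operator for $D_t$ commutes with all $\R_f$.}

\smallskip
{\bf Proof.} Using the eigenvectors of $\ad\Lambda$ and (\ref{gauge}), we identify $\NN$ with a sum of $2s$ copies of $\F((z))$. They are labelled by $(i,\varepsilon)$, $\varepsilon=\pm1$. On such a copy
\begin{equation}\label{diag}
\nabla=D_x-\varepsilon\big(z^{-k}+O(1)\big),\qquad\nabla_\tau=D_t-\varepsilon\big(c_iz^{-k-1}+O(1)\big).
\end{equation}
Thus $\nabla$ is invertible on $\NN$ and $\nabla^{-1}$ raises the order in $z$ by $k$. This makes $\NN$ a vector space of dimension $2ks$ over the skew field $\F((D_x^{-1}))$ of pseudo-differential series.

The projection $M_K\to\NN$ along $S$ commutes with $\nabla$, $\nabla_\tau$ and $K$. It extends to a linear map
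$$
\F((D_x^{-1}))\otimes_{\F(D_x)}V\to\NN .
$$
The image is a subspace, so it is closed. It is also dense, because $M_K$ is dense in $\LL$. The two dimensions agree, so the map is an isomorphism.

A recursion operator therefore becomes an $\F((D_x^{-1}))$-linear map $\NN\to\NN$ commuting with $\nabla_\tau$. Each of its blocks $H$, from a copy $(i',\varepsilon')$ to a copy $(i,\varepsilon)$, can be written as
$$
H(z^n)=\sum_{l\ge l_0}h_l(n)\,z^{n+l},\qquad h_l(n)\in\F,
$$
with $l_0$ independent of $n$. If $H\ne0$, choose $l_0$ so that $h=h_{l_0}$ is not identically zero. The leading terms of the two commutation relations give
$$
\varepsilon h(n)=\varepsilon'h(n-k),\qquad\varepsilon c_ih(n)=\varepsilon'c_{i'}h(n-k-1).
$$
Hence $h(n-1)=(c_i/c_{i'})h(n)$ and $(c_i/c_{i'})^k=\varepsilon\varepsilon'$. This forces $i=i'$ and $\varepsilon=\varepsilon'$. So only diagonal blocks are nonzero.

For a diagonal block, suppose that $l$ is the least index for which $h_l(n)$ depends on $n$. The relation $[\nabla,H]=0$ gives $D_xh_j=0$ for $j<l-k$, and
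$$
D_xh_{l-k}=\varepsilon\big(h_l(n)-h_l(n-k)\big).
$$
In particular $h_{l-k-1}\in\C$, and $[\nabla_\tau,H]=0$ gives
$$
0=D_th_{l-k-1}=\varepsilon c_i\big(h_l(n)-h_l(n-k-1)\big).
$$
Thus $h_l$ has period $k+1$, while $h_l(n)-h_l(n-k)$ does not depend on $n$. Summing over a period shows that this difference is zero. So $h_l$ also has period $k$ and is independent of $n$, a contradiction. Every block is therefore multiplication by a series, and commutes with $K$. \qed

\section{Models related to arbitrary curves.}

{\bf Theorem 2.} {\it Let $A$ be the coordinate ring of any irreducible affine curve over $\C$. Let $K$ be its function field and $s$ the number of points at infinity. For every sufficiently large $k$ there is a system {\rm(\ref{sys})} of $2ks$ equations with rational right hand side such that:

{\rm(a)} it has a zero-curvature representation in $sl_2\otimes A$, an infinite commuting hierarchy of symmetries, and infinitely many independent conservation laws;

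{\rm(b)} there is an isomorphism $K\to\bf K$, $f\mapsto\R_f$, which maps $A$ onto $\bf A$;

{\rm(c)} for $f\in A$ the operator $\R_f$ is given by {\rm(\ref{Rf})} and has length $\deg f$.}

\medskip
We first rewrite (C1) and (C2) for type I data and an arbitrary Lax algebra. By (\ref{xi}), condition (C1) means that the map
$$
\Phi:\G_\F\to\frac{\KK_\F}{\Sigma_\F}\oplus\frac{\KK_\F}{\OO_\F}\oplus\frac{\KK_\F}{z^{-d}\OO_\F},\qquad
\Phi(Y)=\big(Y(v),\,Y'(v),\,\tfrac12Y''\big)
$$
is bijective. The flows (\ref{flow}) are then
\begin{equation}\label{flowI}
L_\tau=\Phi^{-1}(0,\tau,-\tau y),\quad\theta_\tau=L_\tau'(v),\quad D_\tau v=L_\tau(v),\quad D_\tau y=-\tfrac12L_\tau''-\theta_\tau y .
\end{equation}
Fix $r\ge d$ such that $z^r\OO\subset\Sigma$.

\medskip
{\bf Lemma 4.} {\it Suppose that $\Phi$ is bijective and that the map
\begin{equation}\label{rank}
\Phi^{-1}\big(0,\,0,\,z^{-d-k}\OO_\F\big)\to\Sigma_\F/z^r\OO_\F,\qquad Y\mapsto Y(v),
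\end{equation}
is surjective. Then {\rm(C2)} holds with $m=2ks$.}

\smallskip
{\bf Proof.} For $j\ge0$ let $\F_j$ be generated by the coefficients of $v$ modulo $z^{r+jk}$ and of $y$ modulo $z^{jk-d}$. Let $\bf q$ denote the $n=\dim\Sigma/z^r\OO$ variables that generate $\F_0$. For $j\ge1$ let $B_j$ be the set of the $2ks$ variables that belong to $\F_j$ but not to $\F_{j-1}$.

By (\ref{flowI}), $L''\in z^{-d-k}\OO_\F$. Let $D$ be a derivation annihilating $\F_1$. Differentiating the relation $\Phi(L)=(0,z^{-k},-z^{-k}y)$, we get
$$
\Phi(DL)=-\big(\theta\,Dv,\ L''Dv,\ z^{-k}Dy\big)=0 ,
$$
because $Dv\in z^{r+k}\OO_\F$ and $Dy\in z^{k-d}\OO_\F$. Hence $L\in\F_1\otimes\G$.

For $j\ge1$ write $v=v_<+v_>$ and $y=y_<+y_>$, where $v_<,y_<$ are the truncations that generate $\F_j$. We have $L(v)=L(v_<)+\theta v_>-\frac12L''v_>^2$. Since $r\ge d$, formulas (\ref{flowI}) give
$$
\begin{array}{ll}
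v_x\equiv L(v_<)+z^{-k}v_>&\pmod{z^{r+jk}},\\[1mm]
y_x\equiv-\frac12L''-\theta y_<-z^{-k}y_>&\pmod{z^{jk-d}}.
\end{array}
$$
In the second line $\theta=L'(v)$ is needed only modulo $z^{jk}$, so $v$ is needed only modulo $z^{r+(j+1)k}$. These formulas show that $D_x\F_0\subset\F_1$ and $D_x\F_j\subset\F_{j+1}$. They also express the variables of $B_{j+1}$ through $\F_j$ and $D_xB_j$, first those from $v$ and then those from $y$. Thus
\begin{equation}\label{tower}
\F_{j+1}=\F_j(D_x\F_j),\qquad j\ge1 .
\end{equation}

The map $\Phi$ does not involve $y$. So $L$, and with it ${\bf q}_x$, is an affine function of the $y$-variables of $B_1$, with coefficients depending only on $v$. The linear part of ${\bf q}_x$ is the map (\ref{rank}), up to sign, and has rank $n$. We can therefore solve for $n$ of these variables. If $\tilde{\bf q}$ denotes the other $2ks-n$ variables of $B_1$, then $\F_1=\C({\bf q},{\bf q}_x,\tilde{\bf q})$. By (\ref{tower}) and induction,
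$$
\F_j=\C\big({\bf q},\dots,D_x^j{\bf q},\ \tilde{\bf q},\dots,D_x^{j-1}\tilde{\bf q}\big).
$$
The number of these generators is $n+2ksj$, which is the transcendence degree of $\F_j$. Hence they are independent, and (C2) holds for $u=({\bf q},\tilde{\bf q})$. \qed

{\bf Proof of Theorem 2.} Take $\G=\g\otimes A$. Choose $\bar v\in\OO$ whose first component is transcendental over $K$. We shall choose $d$, $\mathcal I$, $k$, in this order, so that Lemma 4 applies.

\smallskip
{\it Step 1. For every $r\ge0$ the map
\begin{equation}\label{dense}
\G\to(\KK/z^r\OO)^2,\qquad Y\mapsto\big(Y(\bar v),Y'(\bar v)\big)
\end{equation}
is surjective.} A functional vanishing on its image is given by $\eta_1,\eta_2\in\KK$ such that $\res\big(\eta_1Y(\bar v)+\eta_2Y'(\bar v)\big)=0$ for all $Y\in\G$. This means that the three series
$$
a=\eta_1,\qquad b=\eta_1\bar v+\eta_2,\qquad c=\eta_1\bar v^2+2\eta_2\bar v
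$$
lie in $\omega\subset K\eta_0$. They satisfy $a\bar v^2-2b\bar v+c=0$. By the choice of $\bar v$ we get $a=b=c=0$, so $\eta_1=\eta_2=0$.

\smallskip
{\it Step 2. Choice of $d$ and $\mathcal I$.} Consider
$$
\G\to\KK/\OO\oplus\KK/\OO\oplus\KK/z^{-d}\OO,\qquad Y\mapsto\big(Y(\bar v),Y'(\bar v),\tfrac12Y''\big).
$$
For $d=0$ this is the projection $\g\otimes A\to\g\otimes(\KK/\OO)$ followed by an isomorphism, so its cokernel is finite-dimensional. By Step 1 this cokernel is spanned by the image of the third summand. Hence the map is surjective for large $d$. Fix such a $d$.

The kernel $E$ of the map is finite-dimensional, since its elements have poles of bounded order. By the choice of $\bar v$, the map $Y\mapsto Y(\bar v)$ embeds $E$ into $\OO$. Choose $\mathcal I$ so that $\OO=E(\bar v)\oplus\Sigma$. Then $\Phi$ is bijective when $v$ is specialized to $\bar v$.

\smallskip
{\it Step 3. Passage to generic $v$.} Let $N\ge d$ be so large that $A+z^{-N}\OO=\KK$. Let $\G_N$ consist of the elements of $\G$ with poles of order at most $N$. For every power series $v$ the map $\Phi$ induces a bijection from $\G/\G_N$ onto $(\KK/z^{-N}\OO)^3$, over the field of coefficients of $v$. So $\Phi$ is bijective if and only if its restriction
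$$
\G_N\to z^{-N}\OO/\Sigma\ \oplus\ z^{-N}\OO/\OO\ \oplus\ z^{-N}\OO/z^{-d}\OO
$$
is. The restriction is a finite matrix whose entries are polynomials in the coefficients of $v$. It is square and invertible at $\bar v$, hence invertible over $\F$. This proves (C1), and shows that $\Phi^{-1}$ is regular at $\bar v$.

\smallskip
{\it Step 4. Choice of $k$.} Fix $r$ as in Lemma 4. By Step 1, each vector of a basis of $\Sigma/z^r\OO$ is represented by $Y(\bar v)$ for some $Y\in\G$ with $Y'(\bar v)\in\OO$. For large $k$ these finitely many $Y$ satisfy $Y''\in z^{-d-k}\OO$. Then (\ref{rank}) is surjective at $\bar v$. Its matrix is regular at $\bar v$, so it is surjective over $\F$.

\smallskip
By Lemma 4, condition (C2) holds with $m=2ks$. Let (\ref{sys}) be the flow $D_t$ of Lemma 3. All assertions now follow from (\ref{comm}), Theorem 1 and Lemma 3. \qed

{\bf Remark 1.} The system is given by formulas (\ref{flowI}) after solving finite linear systems. We have not tried to minimize the number of its components.

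\medskip
{\bf Remark 2.} Quasilocality detects the singularities of the curve. If $f$ lies in the normalization of $A$ but not in $A$, then $\R_f$ is a recursion operator that is not quasilocal. The choice $A=\C[\lambda^n,\dots,\lambda^{2n-1}]$ gives a system for which $\bf K$ is the field of rational functions of one operator, while $\bf A$ needs $n$ generators. More generally, every numerical semigroup is the set of lengths of the quasilocal recursion operators of some system.

\section{The Krichever-Novikov and the Landau-Lifshitz equations.}

Consider the equations
\begin{equation}\label{KN}
u_t=u_{xxx}-\frac32\,\frac{u_{xx}^2}{u_x}+\frac{P(u)}{u_x},
\end{equation}
\begin{equation}\label{LLeq}
{\bf U}_t={\bf U}\times{\bf U}_{xx}+{\bf U}\times J_0{\bf U},\qquad({\bf U},{\bf U})=1 .
\end{equation}
We assume that $P$ has degree three or four and simple roots, and that the diagonal matrix $J_0$ has distinct entries. Equation (\ref{LLeq}) is regarded as a two-component system in rational coordinates on the complex sphere.

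We use the following facts from \cite[Sections 1--3]{DS}. Each equation has quasilocal recursion operators $\R_1$ and $\R_2$, with two and three nonlocal terms, respectively. Their orders are $4,6$ for (\ref{KN}) and $2,3$ for (\ref{LLeq}). Each equation also has a Hamiltonian operator $\mathcal H_0$ whose inverse is a differential operator. For (\ref{KN}) it is $u_xD_x^{-1}u_x$, and for (\ref{LLeq}) it has order zero.

\medskip
{\bf Theorem 3.} {\it For each of the equations {\rm(\ref{KN})} and {\rm(\ref{LLeq})},
$$
{\bf A}=\C[\R_1,\R_2],\qquad{\bf K}=\C(\R_1,\R_2).
$$
These are the coordinate ring and the function field of a smooth Weierstrass cubic. Every Hamiltonian operator with entries in $\F(D_x)$ equals $\R\mathcal H_0$ with $\R\in\C(\R_1,\R_2)$. If it is quasilocal, then $\R\in\C[\R_1,\R_2]$.}

\smallskip
{\bf Proof.} {\it The Lax algebra.} We use the elliptic algebra of \cite[Section 3]{DS}. The basis
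$$
e_1(w)=\tfrac12(1+w^2),\qquad e_2(w)=\tfrac{\rm i}2(1-w^2),\qquad e_3(w)={\rm i}w
$$
satisfies $[e_1,e_2]=e_3$ cyclically, and $\la e_j,e_l\ra=-\frac12\delta_{jl}$. Take distinct numbers $p_1,p_2,p_3$ with zero sum. Put
$$
Je_j=p_je_j,\qquad\lambda_j=z^{-1}\sqrt{1-p_jz^2},\qquad\mu_1=z^{-2},\qquad\mu_2=\lambda_1\lambda_2\lambda_3 .
$$
Then $\mu_2^2=\prod(\mu_1-p_j)$. Let $A=\C[\mu_1,\mu_2]$ and
$$
\G=\bigoplus_j\mathcal A_je_j,\qquad\mathcal A_1=\C[\mu_1]\lambda_1+\C[\mu_1]\lambda_2\lambda_3\quad\mbox{(and cyclically)} .
$$
The $\mathcal A_j$ are $A$-modules, and $\mathcal A_1\mathcal A_2\subset\mathcal A_3$ cyclically. The ideal $\mathcal A_1^2\subset A$ contains the coprime polynomials $\mu_1-p_1$ and $(\mu_1-p_2)(\mu_1-p_3)$. So $\mathcal A_1^2=A$, and likewise for $j=2,3$. Thus the $\mathcal A_j$ are invertible and $\G$ is a Lax algebra.

Comparing leading terms gives $\LL=\G_\F\oplus\LL_+$. For type II, and for type I with $d=0$ and $\mathcal I=\emptyset$, formulas (\ref{xi}) give $\xi(\Der\F)\oplus\OO_\F S=\LL_+$. So (C1) holds in both cases, and $L_\tau$ is the element of $\G_\F$ with the same polar part as $\tau S$. We take $k=1$. Writing $S=\sum S_nz^n$ and expanding the $\lambda_j$, we obtain
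\begin{equation}\label{LA}
L=\frac{S_0}z-\frac z2JS_0+O(z^3),\qquad L_{z^{-2}}=\frac{S_0}{z^2}+\frac{S_1}z+\frac12JS_0+O(z).
\end{equation}
In the first formula all coefficients are linear in $S_0$.

\smallskip
{\it The Landau-Lifshitz equation.} Take type I data with $d=0$ and $\mathcal I=\emptyset$. Lemma 4 with $r=0$ gives (C2). The dependent variables are the constant terms of $v$ and $y$, which are rational coordinates on the sphere $\la S_0,S_0\ra=\frac12$. Let $D_t=D_{z^{-2}}$. The equations $S_x=[L,S]$ and $S_t=[L_{z^{-2}},S]$ give
$$
\begin{array}{c}
S_{0,x}=[S_0,S_1],\qquad S_{1,x}=[S_0,S_2]-\tfrac12[JS_0,S_0],\\[2mm]
S_{0,t}=[S_0,S_2]+\tfrac12[JS_0,S_0].
\end{array}
$$
We have $\la S_0,S_1\ra=0$, and $(\ad S_0)^2=1$ on the orthogonal complement of $S_0$. Hence $S_1=[S_0,S_{0,x}]$ and
$$
S_{0,t}=[S_0,\,S_{0,xx}-JS_0].
$$
For $S_0={\rm i}\sum U_je_j$ this is ${\bf U}_t={\rm i}\,{\bf U}\times({\bf U}_{xx}-J{\bf U})$. After rescaling $t$, it is (\ref{LLeq}) with $-J$ equal to the traceless part of $J_0$. Theorem 1 and Lemma 3 give ${\bf K}\cong K$ and ${\bf A}\cong A$.

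\smallskip
{\it The Krichever-Novikov equation.} Take type II data. Put $z=\zeta^2$ and
$$
W=\beta+\zeta\alpha=\sum_{n\ge0}W_n\zeta^n,\qquad u=W_0 .
$$
The $W_n$ are the variables that generate $\F$. By (\ref{xi}), $S(W)=0$ and $\xi(D)(W)=DW$. Hence $D_\tau W=L_\tau(W)$. Further,
$$
S_0(w)=\frac{(w-u)^2}{W_1}=\frac2{W_1}\sum_je_j(u)e_j(w),
$$
so that $(JS_0)(u)=Q(u)/W_1$, where
$$
Q(u)=2\sum_jp_je_j(u)^2=\tfrac12(p_1-p_2)(1+u^4)-3p_3u^2 .
$$
Comparing coefficients in $W_x=L(W)$, we find
$$
W_1=u_x,\qquad W_2=\frac{u_{xx}}2,\qquad W_3=\frac{u_{xxx}}4-\frac{u_{xx}^2}{8u_x}+\frac{Q(u)}{4u_x}.
$$
In general, $D_xW_n-2W_{n+1}\in\C(W_0,\dots,W_n)$ for $n\ge1$. This proves (C2) with $m=1$.

By (\ref{LA}), $L_{z^{-2}}=z^{-2}S-S_2+\frac12JS_0+O(z)$. By (\ref{xi}), $S_2(u)=W_2^2/W_1-W_3$. Therefore
$$
D_{z^{-2}}u=W_3-\frac{W_2^2}{W_1}+\frac{Q(u)}{2u_x}
=\frac14\Big(u_{xxx}-\frac32\,\frac{u_{xx}^2}{u_x}+\frac{3Q(u)}{u_x}\Big).
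$$
After rescaling $t$, this is (\ref{KN}) with $P=3Q$. M\"obius transformations of $u$ preserve the form of (\ref{KN}) and act on $P$ as on a binary quartic. They bring any $P$ with four distinct roots on the Riemann sphere to the form $a(1+u^4)+bu^2$ with $a\ne0$ and $b\ne\pm2a$. These are exactly the polynomials $3Q$ with distinct $p_j$.

The recursion operators of (\ref{KN}) commute, by the standard argument \cite{MSS}. Indeed, any pseudo-differential series that satisfies (\ref{rec}) has a constant leading coefficient, and $\R_1^{1/4}$ is such a series of order one. Subtracting its powers one at a time shows that every solution is a Laurent series in $\R_1^{-1/4}$ with constant coefficients. Theorem 1 now gives ${\bf K}\cong K$ and ${\bf A}\cong A$.

\smallskip
{\it The generators.} In both cases Theorem 1(c) shows that $\R_1$ and $\R_2$ correspond to elements of $A$ of degree at most two and three. The first is not constant, so it equals $a\mu_1+b$ with $a\ne0$. The second is a linear combination of $1,\mu_1,\mu_2$. It must involve $\mu_2$, since $\R_2$ has higher order than $\R_1$. Hence $\R_1,\R_2$ generate $\bf A$.

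Finally, if $\mathcal H$ is a Hamiltonian operator for the equation, then $\mathcal H\mathcal H_0^{-1}$ is a recursion operator. It is quasilocal whenever $\mathcal H$ is, because $\mathcal H_0^{-1}$ is a differential operator. \qed

{\bf Remark 3.} Theorem 3 does not depend on the coefficients being rational. One may replace $\F$ by any larger field of meromorphic functions that is closed under partial derivatives, each function depending on finitely many of $u,u_x,\dots$. The proofs are unchanged if $\Der\F$ is read as the space of vector fields and $\Omega$ as the span of $du,du_x,\dots$. The degenerate cases, where $P$ has a multiple root or $J_0$ a repeated entry, are not covered.

\end{document}
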